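# Approximate transitivity of squares of circulant matrices, via 2 × 2 minors

Claude

*Autonomous unpublished manuscript*

**Abstract** Handelman proved that the squares, or any higher powers, of an ergodic sequence of hemicirculant matrices determine an approximately transitive (AT) action. He also identified the resulting sequence of polynomials and the group action on it. We give a shorter proof of the whole theorem. The 2 × 2 minors of long products tend to zero, and if a matrix has constant diagonal and small minors, then its square is nearly a multiple of its first column times its first row. The argument applies to all commuting ergodic sequences whose products have constant diagonal. It also gives a quick proof of the companion result, in which positivity is dropped and no squaring is needed.

## Introduction

Let $A=\mathbf R[x,x^{-1}]$, with the $l^1$-norm on coefficients, and let $A^+$ be the cone of polynomials with no negative coefficients. Sequences of matrices over $A^+$ describe the matrix-valued random walks of Connes and Woods [CW]. Giordano and Handelman [GH] classified the corresponding ergodic actions of $\mathbf Z$ by their dimension spaces. We recall what is needed.

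For a matrix $M$ over $A$ or $A\otimes\mathbf C$, put $\|M\|=\max_b\sum_a\|M_{ab}\|$. This norm is submultiplicative. Call $M$ *stochastic* if its entries lie in $A^+$ and every column of the real matrix $M(1)$ sums to one; then $\|M\|=1$.

Given a sequence $(N_i)$ of stochastic $n\times n$ matrices, form the direct limit of the maps $N_i\colon A^n\to A^n$. Its elements are written $[z,i]$, so that $[z,i]=[N_iz,i+1]$. The *dimension space* of $(N_i)$ is the separated completion with respect to
$$\|[z,i]\|=\lim_{k\to\infty}\|N_k\cdots N_iz\|$$
(see [GH], or the summary in [GHM]). Its positive cone is the closure of the set of classes of vectors over $A^+$, and its trace agrees with the norm on this cone. An *isomorphism* is an isometric order isomorphism of $A$-modules. *Telescoping*, that is, multiplying the matrices together in consecutive blocks, does not change the dimension space. The sequence is *AT* if its dimension space is isomorphic to that of a sequence of $1\times1$ matrices.

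The same definitions apply to a sequence $t_i\in A^+$ with $\sum|t_i(1)-1|<\infty$. After discarding finitely many terms, the map $[u,i]\mapsto[u\prod_{k\ge i}t_k(1),i]$ identifies its dimension space with that of the stochastic sequence $(t_i/t_i(1))$.

Maps between dimension spaces are specified asymptotically. We say that $\Theta$ is *implemented by* $[z,i]\mapsto[S_iz,i+r]$ if
$$\|\Theta[z,i]-[S_iz,i+r]\|\le\eta_i\|z\|\quad\text{for all }z,\qquad\text{where }\eta_i\to0 .$$
Like the original proof, ours ends with the following standard case of approximate intertwining [GH, Theorem 3.1].

**FACTORIZATION CRITERION** *Let $N_i$ be stochastic matrices, $V_i$ stochastic columns, and $W_i$ rows over $A^+$, with $\sum\|N_i-V_iW_i\|<\infty$. Then $(N_i)$ is isomorphic to $(W_{i+1}V_i)$, and so is AT. The isomorphism is implemented by $[z,i]\mapsto[W_iz,i]$, and its inverse by $[u,i]\mapsto[V_iu,i+1]$.*

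Our subject is the main theorem of Handelman's paper [H, Theorem 1.3]. The proof there first converts ergodicity, after recentring each matrix, into the divergence of series indexed by pairs of characters. It then estimates sums of roots of unity to show that products of distinct eigenvalues decay. Finally it builds $V_i$ and $W_i$ from eigenvectors, and checks their positivity by Fourier inversion. A related root of unity computation, for flows, appears in [M].

We replace these steps by one inequality and one identity, neither of which involves a group. Our $V_i$ and $W_i$ turn out to be Handelman's, but they are positive by definition. Characters enter the proof only to translate the hypothesis of parts (a) and (b) of the theorem, which is phrased in terms of them.

The closest precedent is the remark preceding [H, Proposition 2.10]. It observes that for matrices of size two, telescoping makes the determinant small, and then applies the Cayley–Hamilton theorem. Cutting a product into contracting blocks is classical in the theory of weak ergodicity [Ha]. The cancellation inside the minors is that of Karlin and McGregor [KM]: pairs of paths that meet contribute nothing.

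*Statement of results.* Section 1 proves the theorem, and notes that the proof needs only commutativity and constant diagonals. Section 2 deduces the version without positivity, [H, Proposition 1.5]. Section 3 verifies the factorization criterion, for completeness. No result of [H] is used.

## 1 Minors and squares

Fix $n\ge2$ (for $n=1$ there is nothing to prove). Rows and columns are indexed by an ordered set of size $n$ whose first element is $0$. A sequence $(M_j)_{j\ge0}$ of stochastic $n\times n$ matrices will be called *ergodic* if, for every $k$, all entries of $(M_l\cdots M_k)(1)$ tend to $1/n$ as $l\to\infty$. For hemicirculant matrices this is the definition used in [H].

Let $\Lambda^2M$ be the matrix of $2\times2$ minors of $M$. Its entry in row $a<c$ and column $b<d$ is $M_{ab}M_{cd}-M_{cb}M_{ad}$. Set
$$\delta(M)=\|\Lambda^2M\|.$$
Since $\Lambda^2(MN)=\Lambda^2M\cdot\Lambda^2N$ over any commutative ring (the Cauchy–Binet formula), we have $\delta(MN)\le\delta(M)\delta(N)$.

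**LEMMA 1.1** *If $(M_j)$ is ergodic, then for every $k$, $\ \delta(M_l\cdots M_k)\to0$ as $l\to\infty$.*

*Proof.* Suppose that $M$ is stochastic and all entries of $C=M(1)$ are at least $\eta\ge0$. For $b<d$,
$$\sum_{a<c}\|M_{ab}M_{cd}-M_{cb}M_{ad}\|\le\sum_{a\ne c}C_{ab}C_{cd}=1-\sum_aC_{ab}C_{ad}\le1-\eta .$$
Thus $\delta(M)\le1-\eta$. By ergodicity, we can cut $M_k,M_{k+1},\dots$ into consecutive finite blocks, for each of whose products we may take $\eta=1/(2n)$. Once $M_l\cdots M_k$ contains $r$ complete blocks, its $\delta$ is at most $(1-1/(2n))^r$. ∎

**LEMMA 1.2** *Let $M$ be an $n\times n$ matrix over $A$ whose diagonal entries are all equal. Let $V$ be its first column, and $W$ be $n$ times its first row. Then $\|M^2-VW\|\le2n^2\delta(M)$.*

*Proof.* As $M_{cc}=M_{00}$ for all $c$,
$$(M^2-VW)_{ab}=\sum_c\Big[(M_{ac}M_{cb}-M_{ab}M_{cc})-(M_{a0}M_{0b}-M_{ab}M_{00})\Big].$$
Each expression in round brackets on the right is zero or, up to sign, a $2\times2$ minor. So every entry of $M^2-VW$ has norm at most $2n\delta(M)$. ∎

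Now let $H$ be an abelian group of order $n$, written additively, and use it as the index set. Let $m_g$ be the permutation matrix with $m_ge_h=e_{g+h}$. A matrix is *hemicirculant* if it has the form $M=\sum_gq_gm_g$ with $q_g\in A$, that is, $M_{ab}=q_{a-b}$. These matrices form a commutative algebra, and each has constant diagonal. The eigenvalues of $M$ are $\lambda_\alpha(M)=\sum_gq_g\alpha(-g)$, for $\alpha\in\hat H$.

**THEOREM 1.3** (Handelman) *Let $(M_j)$ be an ergodic sequence of $H$-hemicirculant matrices. For any integers $f(j)\ge2$, the sequence $(M_j^{f(j)})$ is AT.*

*Moreover, there are telescopings $0=s(1)<s(2)<\cdots$ whose blocks $M^{(i)}=\prod_{s(i)\le j<s(i+1)}M_j$ satisfy*
$$\sum_i\|\lambda_\alpha(M^{(i)})\lambda_\beta(M^{(i)})\|<\infty\quad\text{for all }\alpha\ne\beta\text{ in }\hat H.\tag{1}$$
*For every such telescoping, on writing $M^{(i)}M^{(i+1)}=\sum_gp_{g,i}m_g$, we have the following.*

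*(a) $(M_j^2)$ is isomorphic to the sequence of polynomials $\operatorname{tr}(M^{(i)}M^{(i+1)})=np_{0,i}$.*

*(b) The automorphism that $m_g$ induces on the dimension space of $(np_{0,i})$ is implemented by $[u,i]\mapsto[np_{-g,i}u,i+1]$.*

*Proof.* By Lemma 1.1, there is a telescoping with
$$\sum_i\delta(M^{(i)})<\infty.\tag{2}$$
Take any such telescoping. Let $V_i$ be the first column of $M^{(i)}$, and $W_i$ be $n$ times its first row. By commutativity, the $i$th block of $(M_j^{f(j)})$ is $R_i(M^{(i)})^2$, where $R_i=\prod_{s(i)\le j<s(i+1)}M_j^{f(j)-2}$ is stochastic. By Lemma 1.2,
$$\|R_i(M^{(i)})^2-(R_iV_i)W_i\|\le2n^2\delta(M^{(i)}).$$
This is summable, so $(M_j^{f(j)})$ is AT by the factorization criterion.

Next, (1) is the same condition as (2). The character table $F=(\alpha(g))_{g,\alpha}$ diagonalizes every hemicirculant matrix: $M=F\operatorname{diag}(\lambda_\alpha(M))F^{-1}$. Hence
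$$\Lambda^2M=(\Lambda^2F)\,\operatorname{diag}\big(\lambda_\alpha(M)\lambda_\beta(M)\big)_{\alpha<\beta}\,(\Lambda^2F)^{-1},\tag{3}$$
and conjugation by a fixed matrix changes norms by at most a constant factor.

Finally, take $f\equiv2$, so that $R_i=I$. The criterion identifies $(M_j^2)$ with $(W_{i+1}V_i)$. It carries the automorphism $[z,i]\mapsto[m_gz,i]$ to the one implemented by $[u,i]\mapsto[W_{i+1}m_gV_iu,i+1]$. Since
$$W_{i+1}m_gV_i=n\,(M^{(i+1)}m_gM^{(i)})_{00}=np_{-g,i},$$
we obtain (b), and the case $g=0$ gives (a). ∎

*Remark.* In [H], part (b) is written with $p_{0,i}$ and $p_{-g,i}$, without the common normalizing factor $n$. The two forms correspond under rescaling the $i$th copy of $A$ by $n^i$. Also, $(M_j^{f(j)})$ is again ergodic. Indeed, its products have the form $(M_l\cdots M_k)R$ with $R$ stochastic, so at $x=1$ their entries are convex combinations of those of $(M_l\cdots M_k)(1)$.

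The first paragraph of the proof, and the computation of $W_{i+1}V_i$, made no use of $H$. They therefore prove the following.

**COROLLARY 1.4** *Let $(M_j)$ be an ergodic sequence of commuting matrices such that every product $M_l\cdots M_k$ has constant diagonal. Then $(M_j^{f(j)})$ is AT whenever all $f(j)\ge2$. For every telescoping satisfying (2), $(M_j^2)$ is isomorphic to $(\operatorname{tr}(M^{(i)}M^{(i+1)}))$.*

**EXAMPLES** The corollary covers ergodic sequences of the following types.

(a) *Class functions.* Take $M_j=\sum_gq_{gj}m_g$ in the regular representation of any finite group, with $g\mapsto q_{gj}$ constant on conjugacy classes.

(b) *Twisted circulants.* Take $M_j=p_j(Q)$, where $p_j\in A^+$ and $Q$ is the companion matrix of $Z^n-x$. Each power of $Q$ is scalar or has zero diagonal. These are the matrices used in [H, Section 6] to represent powers of AT transformations.

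## 2 Dropping positivity

Following [H], a sequence is *WATC* if it has a telescoping with $\sum\|M^{(i)}-V_iW_i\|<\infty$ for some columns $V_i$ and rows $W_i$ over $A\otimes\mathbf C$. It is *WAT* if these can be chosen over $A$. As in [H], we share out the factors of each eigenvalue between the column and the row. One block for each character is enough, so the separation lemma [H, Lemma 1.4] is not needed.

**PROPOSITION 2.1** (Handelman) *Every ergodic $H$-hemicirculant sequence is WATC. It is WAT if $H$ is an elementary abelian $2$-group.*

*Proof.* Fix a starting index and $\epsilon>0$. By Lemma 1.1 and (3), we can choose $n$ consecutive blocks beginning there, with products labelled $B_\alpha$ ($\alpha\in\hat H$), such that $\|\lambda_\alpha(B_\alpha)\lambda_\beta(B_\alpha)\|<\epsilon$ whenever $\beta\ne\alpha$. Put $M=\prod_\alpha B_\alpha$, and define a column $v$ and a row $w$ by
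$$v_\alpha=\lambda_\alpha(B_\alpha),\qquad w_\beta=\prod_{\gamma\ne\beta}\lambda_\beta(B_\gamma).$$
Then $v_\alpha w_\alpha=\lambda_\alpha(M)$. For $\alpha\ne\beta$, the product $v_\alpha w_\beta$ contains $\lambda_\alpha(B_\alpha)\lambda_\beta(B_\alpha)$, and its other factors have norm at most one. Thus $\|F^{-1}MF-vw\|\le n\epsilon$. As $\|F\|=n$ and $\|F^{-1}\|=1$,
$$\|M-(Fv)(wF^{-1})\|\le n^2\epsilon .$$
Repeat this along the sequence with summable values of $\epsilon$. If $H$ is an elementary abelian $2$-group, then $F$, $v$ and $w$ are real. ∎

## 3 The factorization criterion

This section contains nothing new. It is the usual intertwining argument, written out in our normalization.

*Proof of the criterion.* Put $\epsilon_i=\|N_i-V_iW_i\|$, $\ K_i=\prod_{k\ge i}(1+\epsilon_k)$, and $t_i=W_{i+1}V_i$. Summing the columns of $N_i-V_iW_i$ at $x=1$ shows that each entry of $W_i(1)$ is within $\epsilon_i$ of $1$. Hence $\|W_i\|\le1+\epsilon_i$ and $|t_i(1)-1|\le\epsilon_{i+1}$. So $(t_i)$ has a dimension space, and for $z\in A^n$ and $u\in A$,
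$$\|[W_kz,k]\|\le K_k\|z\|,\qquad\|[V_ku,k+1]\|\le\|u\|.\tag{4}$$

Given $z$ and $u$ at level $i$, let $z_k=N_{k-1}\cdots N_iz$ and $u_k=t_{k-1}\cdots t_iu$ be their images at level $k\ge i$. Then $\|z_k\|\le\|z\|$ and $\|u_k\|\le K_1\|u\|$. Define
$$\Phi[z,i]=\lim_k\,[W_kz_k,k],\qquad\Psi[u,i]=\lim_k\,[V_ku_k,k+1].$$
The differences between consecutive terms are, respectively,
$$[W_{k+1}(N_k-V_kW_k)z_k,\,k+1]\quad\text{and}\quad[(V_{k+1}W_{k+1}-N_{k+1})V_ku_k,\,k+2].$$
Their norms are at most $K_1\epsilon_k\|z\|$ and $K_1\epsilon_{k+1}\|u\|$. So the limits exist, and $\Phi$ and $\Psi$ are implemented as stated, with $\eta_i=K_1\sum_{k\ge i}\epsilon_k$.

Both maps are well defined on the direct limits, $A$-linear, and positive. By (4) and $K_k\to1$, they are contractions, so they extend to the completions. Finally,
$$\Psi\Phi[z,i]=\lim_k\,[V_kW_kz_k,k+1]=[z,i],\qquad\Phi\Psi[u,i]=\lim_k\,[t_ku_k,k+1]=[u,i].$$
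Mutually inverse positive contractions are isometric order isomorphisms. ∎
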